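\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{amsmath,amssymb,mathtools}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tOh}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dec}{dec}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypo}[theorem]{Hypothesis}

\title{\texorpdfstring{Hypercliques Meet Convex Hulls:\\ Lower Bounds for the Volume of Polytopes and Unions of Balls in Dimensions $d\ge 4$}{Hypercliques Meet Convex Hulls}}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Lower Bounds for the Volume of Polytopes and Unions of Balls}
\authorrunning{Claude}
\Copyright{Claude}
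\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Fine-grained complexity, convex hulls, volume computation, Voronoi diagrams, hypercliques}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
For $d\ge4$, the volume of the convex hull of $n$ points in $\RR^d$ can be computed in time $O(n^{\lfloor d/2\rfloor})$ by constructing the hull. Must we pay this much for a single number? For the corresponding question on unions of boxes (Klee's measure problem), Gorbachev and K\"unnemann (SoCG'23) derived lower bounds from the 3-uniform hyperclique hypothesis, none of them tight for $d\ge 4$. That hypothesis has since been refuted. So has the 3SUM hypothesis, which supported a quadratic lower bound for testing whether a convex hull in $\RR^5$ is simplicial.

We use the weak form of the hyperclique hypothesis that remains open: no fixed relative saving in the exponent is possible for all uniformities. Under this hypothesis, and without restricting the type of algorithm, we prove lower bounds of
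\begin{itemize}
\item $n^{2-o(1)}$ for the volume and for the number of facets of a convex hull in $\RR^5$, both tight,
\item $n^{2-o(1)}$ for the largest empty ball in $\RR^4$, which is tight, and for the volume of a union of balls in $\RR^4$,
\item $n^{\lfloor (d+1)/3\rfloor-o(1)}$ for the hull problems in $\RR^d$ and the ball problems in $\RR^{d-1}$, for every $d\ge5$.
\end{itemize}
By comparison, Erickson's reduction from $k$-SUM to simpliciality cannot give an exponent above $\lceil d/4\rceil$.

Our reductions go through an object that we call a \emph{linear covering design}. We construct such designs from Reed--Solomon codes, and we prove that $\lfloor (d+1)/3\rfloor$ is exactly the best exponent they can give.
\end{abstract}

\section{Introduction}\label{sec:intro}

Several basic volume problems in fixed dimension $d\ge 4$ have classical algorithms with an exponent of about $d/2$. The volume of a union of $n$ axis-parallel boxes (Klee's measure problem) can be found in time $O(n^{d/2})$~\cite{OY91,Chan13}. The convex hull of $n$ points, and with it its volume, can be computed in time $O(n^{\lfloor d/2\rfloor})$~\cite{Chazelle93}. Voronoi and power diagrams take time $O(n^{\lceil d/2\rceil})$. They yield the largest empty ball among $n$ points, and they reduce the volume of a union of $n$ balls to that many terms of constant size~\cite{Aurenhammer87,Chazelle93,Edelsbrunner95}. If the hull or the diagram has to be output, these times are optimal in the worst case. If only a number is wanted, the size of the output is no obstacle, and we need a different kind of lower bound.

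For boxes, Chan~\cite{Chan10} proved a tight conditional bound against combinatorial algorithms. K\"unnemann~\cite{Kunnemann22} obtained a tight bound against all algorithms for $d=3$, assuming the 3-uniform hyperclique hypothesis. Gorbachev and K\"unnemann~\cite{GK23} asked for tight bounds in dimensions such as $4$, $5$ and $6$. Their \emph{prefix covering designs} give the exponent $d/3+\Theta(\sqrt d)$, and provably fall short of a tight bound already for $d=4$. For convex hulls, Erickson~\cite{Erickson99} reduced $\lceil d/2\rceil$-SUM to deciding whether a hull is simplicial. In $\RR^5$ this gave a quadratic lower bound under the 3SUM hypothesis.

Both assumptions were refuted in 2026. Alman and Vassilevska Williams~\cite{AV26} solved 3SUM in truly subquadratic time. Polynomial speedups for hypercliques followed~\cite{Fischer26b,ALPPW26,CIMY26}: a $K$-clique in an $h$-uniform hypergraph on $N$ vertices can be found in time $O(N^{(1-\eps_h)K})$. The savings $\eps_h$ of these algorithms deteriorate as $h$ grows, however. They leave open the following statement, which we call the weak hyperclique hypothesis. This quantifier order was already used by Abboud, Bringmann, Dell and Nederlof~\cite{ABDN18}.

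\begin{hypo}[Weak hyperclique hypothesis]\label{hyp:weak}
For every $\eps>0$ there is an $h$ such that for no $K>h$ can the $h$-uniform $K$-hyperclique problem be solved in time $O(N^{(1-\eps)K})$.
\end{hypo}

To use this hypothesis, a reduction has to handle arbitrarily large $h$ in one fixed dimension. Prefix covering designs are tailored to triples, and they check most triples by spending one coordinate on each vertex. This leads to our question:
\begin{center}
\emph{Does the weak hyperclique hypothesis imply the optimality of any of the classical volume algorithms in a dimension $d\ge4$?}
\end{center}

\subsection{Our Results}

We answer the question affirmatively for convex hulls in $\RR^5$, and we obtain lower bounds in all higher dimensions. Our results concern polytopes and balls. They do not determine the exponent of Klee's measure problem for boxes.

Like~\cite{GK23}, we separate the combinatorics of the reduction from its geometry. A choice of $K$ vertices is encoded as a grid point. Any $h$ of the vertices must be readable from the value of a single linear form, and the squares of these forms must span a space of small dimension. We write $\binom{[K]}{h}$ for the family of $h$-subsets of $[K]=\{1,\dots,K\}$.

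\begin{definition}\label{def:design}
Let $2\le k<r$. A \emph{$(k,r)$-frame} is a sequence $b_1,\dots,b_r$ of linear forms on $\RR^k$ with integer coefficients such that $b_i(x)=x_i$ for $i\le k$ and any $k$ of the forms are linearly independent.

Let $2\le h<K$ and $\alpha>0$. An \emph{$(h,K,\alpha)$-linear covering design} over this frame specifies, for every sufficiently large $N$, a grid $X=\prod_{i=1}^k\{0,\dots,M_i-1\}$, a surjection $\pi\colon X\to[N]^K$, and a nonzero integer linear form $a_S$ for every $S\in\binom{[K]}{h}$, subject to the following.
\begin{itemize}
\item \textbf{Decoding condition:} There are maps $\dec_S\colon\ZZ\to[N]^S$ with $\dec_S(a_S(x))=\pi(x)|_S$ for all $x\in X$.
\item \textbf{Range condition:} The numbers $M_i$, the coefficients of each $a_S$, and the values of each $a_S$ on $X$ have magnitude $O(N^\alpha)$.
\item \textbf{Square condition:} Each quadratic form $a_S^2$ is a linear combination of $b_1^2,\dots,b_r^2$.
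\end{itemize}
We also require that the $M_i$ and $a_S$ can be computed in time $\tOh(N^\alpha)$, after which $\dec_S$ can be evaluated on $O(\log N)$-bit integers in polylogarithmic time. The \emph{dimension} of the design is $k+r$.
\end{definition}

For example, $x_1,x_2,x_1+x_2$ is a $(2,3)$-frame. Its squares span all quadratic forms in two variables, so the square condition is automatic and the dimension is $5$. For general $k$, spanning all quadratic forms would take $r=\binom{k+1}{2}$, which leads only to exponents of order $\sqrt d$.

Designs turn geometric algorithms into hyperclique algorithms. All input numbers below have $O(\log n)$ bits, where the constant depends only on $d$.

\begin{proposition}\label{prop:reductions}
Suppose that there is an $(h,K,\alpha)$-linear covering design of dimension at most $d$, and that one of the following problems can be solved in time $O(n^c)$, where $c\ge1$:
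\begin{itemize}
\item Hull Volume in $\RR^d$ (for $n$ points),
\item Polytope Volume in $\RR^d$ (for $n$ halfspaces),
\item Facet Counting in $\RR^d$,
\item Largest Empty Ball in $\RR^{d-1}$,
\item Volume of a Union of Balls in $\RR^{d-1}$.
\end{itemize}
Then the $h$-uniform $K$-hyperclique problem can be solved in time $\tOh(N^{\alpha c})$.
\end{proposition}

Section~\ref{sec:reductions} contains the formal problem statements and the complete proof. Here is the idea.

\begin{proof}[Proof sketch for Proposition~\ref{prop:reductions}]
Lift a grid point $x$ to $L(x)=(x,b_1(x)^2,\dots,b_r(x)^2)\in\RR^{k+r}$. There is a polytope with $O(N^\alpha)$ facets that has every lifted point as a vertex. By the square condition, $(a_S(x)-z)^2$ is an affine function of $L(x)$. Hence a single halfspace removes exactly the lifted points with $a_S(x)=z$. We add this halfspace whenever $z$ decodes to a non-edge. The lifted points that survive are those that encode cliques.

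The resulting polytope has many other vertices, over which we have no control. To cancel their contribution, we split the constraints defining the lifted points into $k+r$ classes. The survivors are the only points of the polytope at which every class has a tight constraint. We move each subset of the classes slightly inwards and take the alternating sum of the volumes. What remains is a small parallelepiped at each survivor. Polarity preserves such inclusion--exclusion identities, and this carries the argument over to convex hulls.
\end{proof}

The quality of the best designs therefore gives a lower bound on the exponent.

\begin{corollary}\label{cor:lambda}
For $d\ge5$, let
\[\lambda_d\coloneqq\inf_{h\ge2}\ \sup\Big\{\tfrac K\alpha \;\Big|\; \text{there is an $(h,K,\alpha)$-linear covering design of dimension at most $d$}\Big\}.\]
Under the weak hyperclique hypothesis, no problem in Proposition~\ref{prop:reductions} can be solved in time $O(n^{c})$ with $1\le c<\lambda_d$.
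\end{corollary}
\begin{proof}
Pick $c<c'<\lambda_d$. For every $h$ there is a design with $K/\alpha>c'$, which gives a hyperclique algorithm with running time $\tOh(N^{(c/c')K})$. The ratio $c/c'<1$ does not depend on $h$.
\end{proof}

Our construction takes the forms to be evaluations of a polynomial of degree less than $k$. The square of such a polynomial is determined by $2k-1$ values, so the dimension is linear in $k$ and independent of $h$.

\begin{theorem}\label{thm:construction}
For all integers $k,h\ge2$ and $m$ with $km>h$, there is an $(h,\,km,\,m+h(k-1))$-linear covering design of dimension $3k-1$. Consequently, $\lambda_d\ge\lfloor (d+1)/3\rfloor$.
\end{theorem}

We prove this in Section~\ref{sec:constructions}. In Section~\ref{sec:limits} we show that the construction is optimal in every dimension.

\begin{theorem}\label{thm:limit}
For every $d\ge5$, we have $\lambda_d=\lfloor (d+1)/3\rfloor$.
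\end{theorem}

\subsection{Consequences: Conditional lower bounds for hulls and balls}

Combining Corollary~\ref{cor:lambda} with Theorem~\ref{thm:construction} gives our main result.

\begin{theorem}\label{thm:main}
Let $d\ge5$ and $\eps>0$, and assume the weak hyperclique hypothesis. Then there is no $O(n^{\lfloor (d+1)/3\rfloor-\eps})$-time algorithm for Hull Volume, Polytope Volume or Facet Counting in $\RR^d$, nor for Largest Empty Ball or Volume of a Union of Balls in $\RR^{d-1}$.
\end{theorem}

For $d=5$ the exponent is $2$. Thus, up to a factor $n^{o(1)}$, measuring a convex hull in $\RR^5$ or counting its facets is as expensive as building it. Likewise, finding the largest empty ball in $\RR^4$ is as expensive as building the Voronoi diagram. For $d\ge6$ our bounds do not match the classical algorithms; see Table~\ref{tab:results}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
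\hline
Hulls in & Balls in & Classical & Largest exponent obtainable & Lower bound of\\
dimension & dimension & upper bound & from $\lceil d/2\rceil$-SUM & Theorem~\ref{thm:main}\\
\hline
$5$ & $4$ & $2$ & $<2$ & $2$\\ \hline
$8$ & $7$ & $4$ & $\le2$ & $3$\\ \hline
$11$ & $10$ & $5$ & $\le3$ & $4$\\ \hline
$14$ & $13$ & $7$ & $\le4$ & $5$\\ \hline
$20$ & $19$ & $10$ & $\le5$ & $7$\\ \hline
$d$ & $d-1$ & $\lfloor d/2\rfloor$ & $\le\lceil d/4\rceil$ & $\lfloor (d+1)/3\rfloor$\\ \hline
\end{tabular}
\caption{Exponents for the problems in Proposition~\ref{prop:reductions}. The third column is the cost of constructing the hull or the power diagram~\cite{Chazelle93}. The fourth column refers to Erickson's reduction to simpliciality testing~\cite{Erickson99}. It is capped by the meet-in-the-middle algorithm and, for $d=5$, by~\cite{AV26}.}
\label{tab:results}
\end{table}

\subparagraph*{Related Work}
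The closest earlier work on hulls is by Erickson~\cite{Erickson99}. Besides the reduction mentioned above, he proved that testing simpliciality or counting facets takes $\Omega(n^{\lceil d/2\rceil-1})$ sidedness queries. That bound is unconditional and tight in odd dimensions, but it applies only to algorithms restricted to such queries. Knauer, K\"onig and Werner~\cite{KKW15} proved W[1]-hardness of norm maximization by cutting non-edges off a product of polygons, and our polytopes start from a similar product. When the dimension is part of the input, volume computation is \#P-hard~\cite{DF88}.

After the refutation of the 3SUM hypothesis, Fischer~\cite{Fischer26a} based many geometric lower bounds on the hardness of detecting arithmetic progressions~\cite{DFG26}. For each fixed length, that assumption has also been refuted~\cite{Fischer26b}. Detecting a progression means satisfying constraints on several linear forms in two variables, so it is closely related to our case $k=2$.

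Several of our ingredients are standard. Lifting polynomial inequalities to halfspaces is the linearization technique of Yao and Yao~\cite{YY85}. Chinese remaindering has been used before to encode discrete data in few real coordinates, for example by Chen~\cite{Chen20}. That Reed--Solomon codes have squares of small dimension is well known in coding theory~\cite{MZ15}. The last step in our proof of Theorem~\ref{thm:limit} is Castelnuovo's classical argument on quadrics~\cite{GH78}.

\section{Constructions}\label{sec:constructions}

We store $m$ vertices in each of the $k$ coordinates, as residues modulo distinct primes. The coordinates are read as the values of a polynomial at $1,\dots,k$. An evaluation point that is congruent to $i$ modulo a prime then reveals the $i$-th coordinate modulo that prime. Since all primes are distinct, one evaluation point can serve $h$ such requests at once.

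\begin{proof}[Proof of Theorem~\ref{thm:construction}]
For $x\in\RR^k$, let $p_x$ be the polynomial of degree less than $k$ with $p_x(i)=x_i$ for $i\in[k]$, that is,
\[p_x(\theta)=\sum_{i=1}^k x_i\prod_{j\in[k]\setminus\{i\}}\frac{\theta-j}{i-j}.\]
For $\theta\in\ZZ$, each product is up to sign a product of two binomial coefficients. So $x\mapsto p_x(\theta)$ is an integer linear form. It is nonzero because its coefficients sum to $1$. We take the frame $b_i(x)\coloneqq p_x(i)$ for $i\in[2k-1]$. Any $k$ of these forms are independent, since $k$ values determine $p_x$.

Let $K=km$ and identify $[K]$ with $[k]\times[m]$. For large $N>k$, a sieve finds distinct primes $q_{i,t}\in[N,2N]$, one for each $(i,t)\in[k]\times[m]$. Define
\[M_i\coloneqq\prod_{t=1}^m q_{i,t},\qquad \pi(x)_{(i,t)}\coloneqq\min\{N,\ 1+(x_i\bmod q_{i,t})\}.\]
By the Chinese remainder theorem, $\pi$ is surjective. By the same theorem, for every $S\in\binom{[K]}{h}$ there is an integer $0\le\theta_S<(2N)^h$ with
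\[\theta_S\equiv i\pmod{q_{i,t}}\qquad\text{for all }(i,t)\in S.\]
We set $a_S(x)\coloneqq p_x(\theta_S)$ and verify the three conditions.

For the decoding condition, let $x\in X$ and $(i,t)\in S$. The polynomial $(k-1)!\,p_x$ has integer coefficients, so $(k-1)!\,p_x(\theta_S)\equiv(k-1)!\,p_x(i)\pmod{q_{i,t}}$. The prime $q_{i,t}$ exceeds $k$, and hence $a_S(x)\equiv x_i\pmod{q_{i,t}}$. We can therefore take $\dec_S(z)_{(i,t)}\coloneqq\min\{N,1+(z\bmod q_{i,t})\}$.

For the range condition, we have $M_i=O(N^m)$, and the coefficients of $a_S$ are $O(N^{h(k-1)})$. The values of $a_S$ on $X$ are thus $O(N^\alpha)$ for $\alpha=m+h(k-1)$.

For the square condition, we interpolate the polynomial $p_x^2$, whose degree is at most $2k-2$:
\[a_S(x)^2=\sum_{i=1}^{2k-1}b_i(x)^2\prod_{j\in[2k-1]\setminus\{i\}}\frac{\theta_S-j}{i-j}.\]

The dimension of the design is $k+(2k-1)$. For fixed $k$ and $h$, the ratio $K/\alpha=km/(m+h(k-1))$ tends to $k$ as $m\to\infty$. Taking $k=\lfloor(d+1)/3\rfloor$ gives the bound on $\lambda_d$.
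\end{proof}

\section{Limits}\label{sec:limits}

A frame with $r$ close to $k$ would bring the exponent close to $d/2$. We now rule this out. The decoding condition forces many of the forms $a_S$ into general position, and forms in general position have independent squares.

\begin{lemma}\label{lem:general}
Let $s\ge2$ and $h\ge\binom{2s-2}{s-1}$. In any $(h,K,\alpha)$-linear covering design with $K/\alpha>s-1$, and for all large $N$, there are $2s-1$ forms among the $a_S$ of which any $s$ are linearly independent.
\end{lemma}
\begin{proof}
Say that a set $I$ of forms \emph{determines} an index $u\in[K]$ if, on $X$, the value $\pi(x)_u$ is a function of $(a(x))_{a\in I}$. A set of at most $s-1$ of the forms $a_S$ takes $O(N^{\alpha(s-1)})$ joint values on $X$. For large $N$ this is less than $N^K$. As $\pi$ is surjective, such a set fails to determine some index.

We choose forms one at a time, keeping every subset of size at most $s$ independent. Suppose that $t\le2s-2$ forms have been chosen. For each subset $I$ of $\min\{t,s-1\}$ chosen forms, pick an index $u_I$ that $I$ does not determine. There are at most $\binom{2s-2}{s-1}\le h$ such subsets, so some $S\in\binom{[K]}{h}$ contains every $u_I$. By the decoding condition, $a_S$ determines each $u_I$. Hence $a_S$ lies in the span of no $I$, and we can add it.
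\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Theorem~\ref{thm:construction} gives one inequality. For the other, let $s=\lfloor(d+1)/3\rfloor+1$ and $h=\binom{2s-2}{s-1}$. Consider an $(h,K,\alpha)$-design over a $(k,r)$-frame with $K/\alpha>s-1$. Let $a_1,\dots,a_{2s-1}$ be the forms given by Lemma~\ref{lem:general}. Since $s$ of them are independent, $k\ge s$.

We claim that their squares are linearly independent. Suppose that $\sum_l c_la_l^2=0$. Polarizing gives $\sum_l c_la_l(y)a_l(z)=0$ for all $y,z\in\RR^k$. Fix $j$, and split the forms other than $a_j$ into two groups of size $s-1$. Neither group has $a_j$ in its span. So we can choose $y$ and $z$ such that the first group vanishes at $y$, the second vanishes at $z$, and $a_j(y)=a_j(z)=1$. This yields $c_j=0$ and proves the claim.

The square condition now implies $r\ge2s-1$. The design has dimension $k+r\ge3s-1>d$. Hence $\lambda_d\le s-1$.
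\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

The weak hyperclique hypothesis suffices for tight lower bounds in fixed dimension. It implies that quadratic time is optimal, up to a factor $n^{o(1)}$, for the volume and the number of facets of a convex hull in $\RR^5$, and for the largest empty ball in $\RR^4$. The reductions themselves are unconditional. An $O(n^{2-\eps})$-time algorithm for any one of these problems, with $\eps\le1$, would find $K$-cliques in $h$-uniform hypergraphs in time $O(N^{(1-\eps/3)K})$, for every $h$ and all large even $K$.

For $d\ge6$, the exponent of Hull Volume remains open between $\lfloor(d+1)/3\rfloor$ and $\lfloor d/2\rfloor$. By Theorem~\ref{thm:limit}, better linear covering designs cannot narrow this gap. Progress needs either a different kind of reduction or an algorithm that measures a hull without building it. The exponent of Klee's measure problem for boxes also remains open.

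\appendix

\section{Reductions}\label{sec:reductions}

This section proves Proposition~\ref{prop:reductions}. We work on a word RAM with words of logarithmic size. The reductions are deterministic and make a constant number of oracle calls, so they also apply to randomized algorithms. We use the standard partite version of the source problem.

\begin{problem}[$h$-uniform $K$-hyperclique]
The input is a hypergraph $G$ with $K$ parts, each a copy of $[N]$, and an edge set $E_S\subseteq[N]^S$ for every $S\in\binom{[K]}{h}$. Decide whether some $v\in[N]^K$ satisfies $v|_S\in E_S$ for all $S$.
\end{problem}

If Hypothesis~\ref{hyp:weak} fails, then there is a single $\delta>0$ such that, for every $h$, Max-$h$-SAT with $\nu$ variables and arbitrarily many clauses can be solved in time $O((2-\delta)^\nu)$~\cite{LVW18}. If it holds, then so does the Orthogonal Vectors conjecture in moderate dimension~\cite{ABDN18}.

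The target problems are as follows. Where the exact answer may be long or irrational, we ask only for an approximation.
\begin{itemize}
\item \emph{Hull Volume:} Given $n$ points with integer coordinates, compute the volume of their convex hull.
\item \emph{Polytope Volume:} Given $n$ linear inequalities with integer coefficients that define a bounded set, compute its volume up to additive error $1$.
\item \emph{Facet Counting:} Given $n$ points with rational coordinates, compute the number of facets of their convex hull. General position is not assumed.
\item \emph{Largest Empty Ball:} Given $n$ points with integer coordinates and a cube, compute up to additive error $1$ the largest distance from a point of the cube to its nearest input point.
\item \emph{Volume of a Union of Balls:} Given $n$ balls with integer centers and radii, compute the volume of their union up to additive error $1$.
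\end{itemize}

Fix a design and a hypergraph $G$. Let $n=\Theta(N^\alpha)$ be an integer that bounds the $M_i$, as well as the magnitudes of the coefficients and of the values on $X$ of all forms $b_i$ and $a_S$. The decoding condition forces $\alpha\ge h$, so $G$ has size $O(n)$. We assume that $n$ is large compared with all constants. The exponents hidden in $n^{O(1)}$ depend only on $d$. Every instance we build has $\Theta(n)$ objects and is constructed in time $\tOh(n)$.

Call an integer $z\in[-n,n]$ \emph{forbidden for $S$} if $\dec_S(z)\notin E_S$. Call $\xi\in X$ \emph{good} if there is no $S$ for which $a_S(\xi)$ is forbidden. By the decoding condition and the surjectivity of $\pi$, the hypergraph has a $K$-clique if and only if a good point exists. Let $g$ be the number of good points.

\paragraph*{Polytope problems}

For the first three problems we may assume $d=k+r$. Indeed, taking a prism or a pyramid of height $1$ raises the dimension and changes the volume and the number of facets in a known way.

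For every $S$, write $a_S^2=\sum_ic_{S,i}b_i^2$. The coefficients solve a linear system whose matrix depends only on the frame. We can thus take them to be rationals of magnitude $O(n^2)$ with a constant common denominator. Let $I_i=\{0,\dots,M_i-1\}$ for $i\le k$, and $I_i=\{-n,\dots,n\}$ for $k<i\le r$. We use the following affine functions of $p=(x,y)\in\RR^k\times\RR^r$:
\begin{align*}
T_{i,j}(p)&=y_i-2j\,b_i(x)+j^2 && (i\in[r],\ j\in I_i),\\
C_{i,j}(p)&=y_i-(2j-1)\,b_i(x)+j(j-1) && (i\in[r],\ j\in I_i\cup(I_i+1)),\\
F_{S,z}(p)&=\textstyle\sum_ic_{S,i}y_i-2z\,a_S(x)+z^2-\tfrac12 && (z\text{ forbidden for }S).
\end{align*}
We call them \emph{tangents}, \emph{chords} and \emph{edge checks}. We also use the \emph{bounding functions} $2n^2\pm x_i$ and $2n^2\pm y_i$. There are $O(n)$ functions in total, and all coefficients are $O(n^2)$. Note that
\begin{equation}\label{eq:chords}
C_{i,j}=T_{i,j}+(b_i(x)-j),\qquad C_{i,j+1}=T_{i,j}-(b_i(x)-j).
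\end{equation}
Let $L(\xi)=(\xi,b_1(\xi)^2,\dots,b_r(\xi)^2)$ be the lift of $\xi\in X$. At this point the bounding functions are at least $1$, and
\begin{equation}\label{eq:values}
T_{i,j}=(b_i(\xi)-j)^2,\quad C_{i,j}=(b_i(\xi)-j)(b_i(\xi)-j+1),\quad F_{S,z}=(a_S(\xi)-z)^2-\tfrac12.
\end{equation}

We also need an interior point. Write $|a|$ for the Euclidean norm of the coefficient vector of a form $a$. Taking traces in $a_S^2=\sum_ic_{S,i}b_i^2$ gives $\sum_ic_{S,i}|b_i|^2=|a_S|^2\ge1$. It follows that at
\[o\coloneqq(0,\ 2|b_1|^2,\dots,2|b_r|^2),\]
each of our functions has a value between $1$ and $O(n^2)$.

We now form $d=2k+(r-k)$ \emph{classes} of functions. For each $i\le k$, the chords $C_{i,j}$ with $j$ even form one class, and those with $j$ odd form another. For each $i>k$, the tangents $T_{i,j}$ form one class. Let $\delta=n^{-4}$. For a set $J\subseteq[d]$ of classes, the polytope $P_J$ is defined by
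\begin{itemize}
\item $f\ge\delta$ for all functions $f$ in the classes of $J$,
\item $f\ge0$ for all functions in the other classes, all edge checks, and all bounding functions.
\end{itemize}
By~\eqref{eq:values}, for each $\xi\in X$ and each class $c$, exactly one function $f_{c,\xi}$ of that class vanishes at $L(\xi)$. Define
\[Z_\xi\coloneqq\{p\in\RR^d\mid 0\le f_{c,\xi}(p)<\delta\text{ for all }c\in[d]\}.\]
In the variable order $x_1,y_1,\dots,x_k,y_k,y_{k+1},\dots,y_r$, the linear part of the map $p\mapsto(f_{c,\xi}(p))_c$ is block triangular. It has $k$ diagonal blocks of determinant $\pm2$, and its other diagonal entries are $1$. So its determinant is $\pm2^k$, and $Z_\xi$ is a half-open parallelepiped of volume $2^{-k}\delta^d$.

\begin{lemma}\label{lem:local}
The indicator functions satisfy $\displaystyle\sum_{J\subseteq[d]}(-1)^{|J|}\,\one_{P_J}=\sum_{\xi\text{ good}}\one_{Z_\xi}$.
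\end{lemma}
\begin{proof}
By inclusion--exclusion, the left-hand side is the indicator function of the set $Z$ of all $p\in P_\emptyset$ at which every class contains a function of value less than $\delta$.

We first show that each $p=(x,y)\in Z$ lies in some $Z_\xi$. Let $i\le k$. The two chord classes of $i$ give indices $j<j'$ with $C_{i,j}(p),C_{i,j'}(p)\in[0,\delta)$. As a function of $j$, the value $C_{i,j}(p)$ is a monic quadratic polynomial. If $j'\ge j+2$, this would give $C_{i,j+1}(p)<\delta-(j'-j-1)<0$, which is impossible. So $j'=j+1$ and $j\in I_i$, and~\eqref{eq:chords} gives $|x_i-j|<\delta/2$. Setting $\xi_i\coloneqq j$ defines a point $\xi\in X$.

Now let $i>k$ and $j^*=b_i(\xi)\in I_i$. Then $|b_i(x)-j^*|=O(\delta)\le\frac14$. For $j\ne j^*$ we get
\[T_{i,j}(p)\ge T_{i,j}(p)-T_{i,j^*}(p)=(b_i(x)-j)^2-(b_i(x)-j^*)^2\ge\tfrac12.\]
The tangent of value less than $\delta$ must therefore be $T_{i,j^*}$. Thus $p\in Z_\xi$.

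Conversely, take any $\xi\in X$ and $p=(x,y)\in Z_\xi$. By~\eqref{eq:chords}, $|x_i-\xi_i|<\delta/2$ for $i\le k$. The definitions of the chords and tangents then give $|y_i-b_i(\xi)^2|=O(n\delta)$ for $i\le r$. In particular, the sets $Z_\xi$ are pairwise disjoint. Moreover, each of our functions changes by $O(n^3\delta)\le\frac14$ between $L(\xi)$ and $p$. If $\xi$ is good, then by~\eqref{eq:values} every function defining $P_\emptyset$, other than the $f_{c,\xi}$, is at least $\frac12$ at $L(\xi)$. Hence $p\in P_\emptyset$, and so $p\in Z$. If $\xi$ is not good, some edge check equals $-\frac12$ at $L(\xi)$, and $p\notin P_\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reductions} for Polytope Volume]
Integrating the identity of Lemma~\ref{lem:local} gives $\sum_J(-1)^{|J|}\vol(P_J)=g\,2^{-k}\delta^d$. Scale all polytopes by $8/\delta$ and clear denominators in their inequalities. The alternating sum becomes $0$ if $g=0$, and at least $4^d$ otherwise. The $2^d$ oracle calls have a total error of at most $2^d$, so they distinguish the two cases.
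\end{proof}

To pass to convex hulls, we use polarity. The polar of a set $Q$ is $Q^\circ=\{u\mid\langle u,p\rangle\le1\text{ for all }p\in Q\}$. We need the following standard fact.

\begin{lemma}[{\cite[Theorem~IV.1.5]{Barvinok02}}]\label{lem:polar}
Let $Q_1,\dots,Q_t\subseteq\RR^d$ be nonempty closed convex sets, and let $c_1,\dots,c_t\in\RR$. If $\sum_ic_i\one_{Q_i}=0$, then $\sum_ic_i\one_{Q_i^\circ}=0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reductions} for Hull Volume]
Move the origin to $o$, which is an interior point of every $P_J$. A constraint $f\ge\eta$ now reads $\langle u,p\rangle\le1$, where $u=-\nabla f/(f(o)-\eta)$. Since $P_J$ is bounded, $P_J^\circ$ is the convex hull of these $O(n)$ points $u$.

Fix a good point $\xi$ and abbreviate $f_c=f_{c,\xi}$. Let $u_c=-\nabla f_c/f_c(o)$ for $c\in[d]$, and let $u_0=-\sum_cu_c$. For $J\subseteq[d]$, let $\nu_c(J)$ be $f_c(o)/(f_c(o)-\delta)$ if $c\in J$, and $1$ otherwise. Consider the simplex
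\[\Delta_{\xi,J}\coloneqq\{p\mid\langle u_0,p\rangle\le1,\ \langle\nu_c(J)u_c,p\rangle\le1\text{ for all }c\in[d]\}.\]
Its $c$-th constraint says $f_c\ge\delta$ if $c\in J$, and $f_c\ge0$ otherwise. On $Z_\xi$ we have $\langle u_c,p\rangle=1-f_c(p)/f_c(o)>0$ for all $c$, so the constraint for $u_0$ holds there. Therefore $\sum_J(-1)^{|J|}\one_{\Delta_{\xi,J}}=\one_{Z_\xi}$. Lemmas~\ref{lem:local} and~\ref{lem:polar} now give
\begin{equation}\label{eq:polarsum}
\sum_J(-1)^{|J|}\vol(P_J^\circ)=\sum_{\xi\text{ good}}\ \sum_J(-1)^{|J|}\vol(\Delta_{\xi,J}^\circ).
\end{equation}

The simplex $\Delta_{\xi,J}^\circ$ has the vertices $u_0$ and $\nu_c(J)u_c$, and it contains the origin. Splitting it into the cones over its facets yields
\[\vol(\Delta_{\xi,J}^\circ)=\frac{|\det(u_1,\dots,u_d)|}{d!}\Big(\prod_{c}\nu_c(J)+\sum_{c}\prod_{c'\ne c}\nu_{c'}(J)\Big).\]
A product that omits $c$ does not depend on whether $c\in J$, so it cancels in the alternating sum. Since $|\det(u_1,\dots,u_d)|=2^k/\prod_cf_c(o)$, the contribution of $\xi$ to~\eqref{eq:polarsum} is
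\[(-1)^d\,\frac{2^k}{d!}\prod_{c=1}^d\frac{\delta}{f_c(o)\,(f_c(o)-\delta)}.\]
All contributions have the same sign and magnitude at least $n^{-O(1)}$. Thus~\eqref{eq:polarsum} is $0$ if $g=0$, and has magnitude at least $n^{-O(1)}$ otherwise.

It remains to make the coordinates integral. All points lie in a ball of radius $O(n^2)$. For convex sets in this ball, the volume is $n^{O(1)}$-Lipschitz with respect to the Hausdorff distance. We may therefore round all coordinates to multiples of $n^{-C}$, for a large enough $C=C(d)$, and still distinguish the two cases. Scaling by $n^C$ gives $2^d$ instances of Hull Volume.
\end{proof}

For counting facets, we use chords for all $r$ forms of the frame. This makes every good point a degenerate vertex, and we observe how the vertex splits under perturbation.

\begin{proof}[Proof of Proposition~\ref{prop:reductions} for Facet Counting]
Let $\eta_i=\eta\beta^i$ for $i\in[r]$. Here $\beta$ is a large integer that depends only on the frame, and $\eta=n^{-C}$ for a large $C=C(d)$. For $J\subseteq[r]$, define the polytope $Q_J$ as follows. All chords, edge checks and bounding functions must be nonnegative. In addition, we require $T_{i,j}\ge\eta_i$ if $i\in J$, and $T_{i,j}\ge0$ otherwise. The point $o$ is interior to $Q_J$. By polarity, one call to Facet Counting gives the number $V(J)$ of vertices of $Q_J$.

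We first localize this count. Take any $d$ constraints with independent normals, and let $p(\eta)$ be the point at which they are tight. The slack of any constraint at $p(\eta)$ has the form $s_0+\eta s_1$. By Cramer's rule, $|s_1|\le n^{O(1)}$, and either $s_0=0$ or $|s_0|\ge n^{-O(1)}$. For large $C$, the point $p(\eta)$ is therefore feasible if and only if $p(0)$ is a vertex $v$ of $Q_\emptyset$ and $p(\eta)$ satisfies the perturbed versions of the constraints that are tight at $v$. Also by Cramer's rule, distinct vertices of $Q_\emptyset$ are at distance at least $n^{-O(1)}$, so they lead to distinct points $p(\eta)$. It follows that
\[V(J)=\sum_{v\text{ vertex of }Q_\emptyset}V_v(J),\]
where $V_v(J)$ counts the vertices of the polyhedron defined by the perturbed versions of the constraints tight at $v$.

Suppose that for some $i$, no tangent $T_{i,j}$ is tight at $v$. Then $V_v(J)$ does not depend on whether $i\in J$, and $\sum_J(-1)^{|J|}V_v(J)=0$. Otherwise, for every $i$ some $T_{i,j}$ vanishes at $v=(x,y)$. Both chords in~\eqref{eq:chords} are nonnegative, which forces $b_i(x)=j$ and $y_i=j^2$. So $v=L(\xi)$ for some $\xi\in X$, and $\xi$ is good because $v$ passes all edge checks. Conversely, the lift of every good point is a vertex of $Q_\emptyset$ of this kind.

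At such a vertex, use the coordinates $x'=x-\xi$ and $s_i=T_{i,b_i(\xi)}$ for $i\in[r]$. By~\eqref{eq:chords} and~\eqref{eq:values}, the local polyhedron is given by
\[s_i\ge|b_i(x')|\quad(i\notin J),\qquad s_i\ge\max\{|b_i(x')|,\eta_i\}\quad(i\in J).\]
Its vertices correspond to the vertices of the arrangement in $\RR^k$ formed by the hyperplanes $b_i=0$ for $i\notin J$ and $b_i=\pm\eta_i$ for $i\in J$.

Any $k+1$ forms of the frame satisfy a linear relation in which all coefficients are nonzero. For large $\beta$, the term with the largest $\eta_i$ cannot cancel in such a relation. Hence $k+1$ of the hyperplanes meet only if all their indices lie outside $J$. Since any $k$ forms of the frame are independent, we obtain
\[V_v(J)=\big[\,r-|J|\ge k\,\big]+\sum_{I\in\binom{[r]}{k},\ I\cap J\ne\emptyset}2^{|I\cap J|},\]
where the bracket is $1$ if the origin is a vertex and $0$ otherwise. The contribution of a set $I$ depends only on $I\cap J$. As $k<r$, it cancels in the alternating sum. We conclude that
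\[\sum_{J\subseteq[r]}(-1)^{|J|}V(J)=g\sum_{j=0}^{r-k}(-1)^j\binom rj=(-1)^{r-k}\binom{r-1}{k-1}\,g,\]
which determines $g$.
\end{proof}

\paragraph*{Ball problems}

We need a different construction for balls, since the Largest Empty Ball problem allows no weights on the points. The next lemma expresses the existence of a good point as a maximization problem. The gradients of its affine functions in the auxiliary variable $u$ all have the same norm. This is what will let us replace the functions by distances to unweighted points.

Let $\cA$ be the list of all forms $b_i$ and $a_S$; it has constant length. We equip $\RR^k$ with the Euclidean norm $\|x\|^2=\sum_{a\in\cA}a(x)^2$, and set $\rho_0=4d|\cA|n$. Every $\xi\in X$ has $\|\xi\|\le|\cA|n$. Let $\omega=\sqrt{1-1/k}$ and $\gamma=1/(2kn^2)$.

\begin{lemma}\label{lem:psi}
There are a Euclidean space $\cU$ of dimension $d-1-k$, a number $\rho_0\le A\le n^{O(1)}$, and $O(n)$ affine functions $\ell(x,u)=\langle w_\ell,u\rangle+\langle v_\ell,x\rangle+\beta_\ell$ on $\RR^k\times\cU$, with $\|w_\ell\|=\omega$ and $\|v_\ell\|,|\beta_\ell|\le n^{O(1)}$, such that
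\[\Psi(x,u)\coloneqq\|x\|^2/k+\min_\ell\ell(x,u)\]
has the following properties for $\|x\|\le\sqrt k\rho_0$.
\begin{enumerate}
\item If $x$ is good, then $\Psi(x,u)\ge0$ for some $u$ with $\|u\|\le A^2$.
\item If no good point exists, then $\Psi(x,u)\le-\gamma$ for all $u$.
\item For all $u$, we have $\Psi(x,u)\le A-\|u\|/A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates that are orthonormal for $\|\cdot\|$, and identify each form with the vector $a$ such that $a(x)=\langle a,x\rangle$. Then $\sum_{a\in\cA}aa^T$ is the identity matrix $\mathrm{Id}$, and $\sum_a\|a\|^2=k$. In the original coordinates, the matrix of $\|\cdot\|^2$ has its eigenvalues between $1$ and $O(n^2)$. So the change of coordinates and its inverse have norm $n^{O(1)}$, and $n^{-O(1)}\le\|a\|\le1$ for all $a\in\cA$.

Let $\cQ$ be the span of the matrices $b_ib_i^T$, with the Frobenius inner product. By the square condition, it contains every $aa^T$, and hence $\mathrm{Id}$. Its subspace $\cQ_0$ of matrices of trace zero has dimension at most $r-1\le d-1-k$. We extend $\cQ_0$ by orthogonal directions to a space $\cU$ of dimension $d-1-k$. The matrices
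\[w_a\coloneqq\frac{aa^T}{\|a\|^2}-\frac{\mathrm{Id}}{k}\in\cQ_0\qquad\text{satisfy}\qquad\|w_a\|=\omega\quad\text{and}\quad\sum_{a\in\cA}\|a\|^2w_a=0.\]

Call the values in $I_i$ \emph{admissible} for $b_i$. Call the integers in $[-n,n]$ that are not forbidden for $S$ admissible for $a_S$. For each $a\in\cA$, sort its admissible values together with the two sentinels $\pm(k\rho_0+1)$. For every two consecutive values $z<z'$ in this list, we take the function
\[\ell(x,u)=\langle w_a,u\rangle+\frac{zz'-(z+z')\,a(x)}{\|a\|^2}.\]
We also take the functions $\pm\omega\langle e,u\rangle$, for each $e$ in an orthonormal basis of the orthogonal complement of $\cQ_0$ in $\cU$.

Let $u(x)$ be the orthogonal projection of $xx^T$ to $\cQ_0$. We have $\langle w_a,u(x)\rangle=a(x)^2/\|a\|^2-\|x\|^2/k$. For the function belonging to $a,z,z'$, this gives
\begin{equation}\label{eq:ell}
\frac{\|x\|^2}{k}+\ell(x,u)=\langle w_a,u-u(x)\rangle+\frac{(a(x)-z)(a(x)-z')}{\|a\|^2}.
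\end{equation}

For the first property, let $x$ be good and take $u=u(x)$, so that $\|u\|\le\|x\|^2\le\rho_0^2$. Every $a(x)$ is admissible, so it does not lie strictly between two consecutive values. Thus~\eqref{eq:ell} is nonnegative. The additional functions vanish at $u$.

For the second property, note that $|a(x)|\le\|x\|\le k\rho_0$. So $a(x)$ lies between the sentinels, at distance at least $1$ from both. For each $a$, pick consecutive values $z\le a(x)\le z'$ and put $\phi_a=(a(x)-z)(z'-a(x))\ge0$. Averaging~\eqref{eq:ell} with the weights $\|a\|^2/k$ yields
\[\Psi(x,u)\le-\frac1k\sum_{a\in\cA}\phi_a.\]
Suppose that every $a(x)$ were within $n^{-2}$ of an admissible value. Rounding $b_1(x),\dots,b_k(x)$ would give a point $\xi\in X$ with $|a_S(\xi)-a_S(x)|\le k/n$ for all $S$. The integers $a_S(\xi)$ would then be admissible, and $\xi$ would be good. So if no good point exists, some $a(x)$ is at distance at least $n^{-2}$ from both $z$ and $z'$. The larger of these two distances is at least $\frac12$. Hence $\phi_a\ge n^{-2}/2$ and $\Psi(x,u)\le-\gamma$.

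For the third property, we have $\Psi(x,u)\le n^{O(1)}+\min_\ell\langle w_\ell,u\rangle$. Write $u=u_0+u_1$ with $u_0\in\cQ_0$ and $u_1\perp\cQ_0$. If $u_1\ne0$, one of the additional functions has value at most $-\omega\|u_1\|/\sqrt d$. Next, write $u_0=\sum_i\mu_ib_ib_i^T$ with $|\mu_i|\le n^{O(1)}\|u_0\|$. Since $u_0$ has trace zero, $\|u_0\|^2=\sum_i\mu_i\|b_i\|^2\langle w_{b_i},u_0\rangle$. So some $|\langle w_{b_i},u_0\rangle|$ is at least $n^{-O(1)}\|u_0\|$. Together with $\sum_a\|a\|^2\langle w_a,u_0\rangle=0$, this gives an $a$ with $\langle w_a,u\rangle\le-n^{-O(1)}\|u_0\|$. Thus $\min_\ell\langle w_\ell,u\rangle\le-n^{-O(1)}\|u\|$, and the property holds for a large enough $A=n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reductions} for the ball problems]
We work in the space $\RR^k\times\cU\cong\RR^{d-1}$. Let $R=n^{O(1)}$ be large, and let $\rho=\omega R/2$. For each function $\ell$ of Lemma~\ref{lem:psi}, define the point
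\[c_\ell\coloneqq\Big(-\frac{\sqrt k}{2}\,v_\ell,\ -\frac{t_\ell}{2}\,w_\ell\Big),\qquad\text{where}\quad t_\ell\coloneqq\sqrt{R^2+\frac{4\beta_\ell-k\|v_\ell\|^2}{\omega^2}}.\]
Then $\|c_\ell\|^2=\rho^2+\beta_\ell$ and $|t_\ell/R-1|\le n^{O(1)}/R^2$. Write a point of the space as $\zeta=(x/\sqrt k,\,u/R)$. Expanding the square gives
\[\|\zeta-c_\ell\|^2-\rho^2=\frac{\|x\|^2}{k}+\ell(x,u)+\frac{\|u\|^2}{R^2}+\Big(\frac{t_\ell}{R}-1\Big)\langle w_\ell,u\rangle.\]
Let $B_0$ be the ball of radius $\rho_0$ around the origin. For $\zeta\in B_0$ and large $R$, the last two terms have total magnitude at most $(\rho_0+1)\|u\|/R$. We take $R$ so large that this is at most $\gamma\|u\|/(12A^2)$. Put $D(\zeta)=\min_\ell\|\zeta-c_\ell\|^2-\rho^2$. There are two cases.
\begin{enumerate}
\item A good point exists. The first property of Lemma~\ref{lem:psi} gives a point $\zeta$ with $\|\zeta\|\le|\cA|n+A^2/R\le\rho_0/(2d)$ and $D(\zeta)\ge-\gamma/12$.
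\item No good point exists. Let $\zeta\in B_0$. If $\|u\|\le4A^2$, the second property gives $D(\zeta)\le-2\gamma/3$. Otherwise, the third gives $D(\zeta)\le A-\|u\|/(2A)\le-A\le-2\gamma/3$.
\end{enumerate}
The corresponding bounds on the distance to the nearest point $c_\ell$ differ by at least $\gamma/(4\rho)=n^{-O(1)}$.

Scale the configuration by a large integer $\Lambda=n^{O(1)}$, and replace each scaled point by an integer point at distance at most $d$. For this, it suffices to carry out the construction with $O(\log n)$ bits of precision. Each point needs a constant number of arithmetic operations and square roots, and all changes of basis have condition number $n^{O(1)}$. We obtain $O(n)$ integer points and an integer $\varrho$ with the following properties. If $g=0$, every point of $\Lambda B_0$ is within distance $\varrho-2$ of an input point. If $g>0$, some point $\zeta$ of norm at most $\Lambda\rho_0/(2d)$ is at distance at least $\varrho+2d$ from all input points.

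The cube $[-\Lambda\rho_0/d,\Lambda\rho_0/d]^{d-1}$ lies inside $\Lambda B_0$ and contains every such $\zeta$. So one call to Largest Empty Ball decides whether $g>0$.

For the last problem, take the balls of radius $\varrho$ around the input points. We compute the volume of their union twice, once with and once without the additional ball $\Lambda B_0$. If $g=0$, the two volumes are equal. If $g>0$, the open ball of radius $2d$ around $\zeta$ lies in $\Lambda B_0$ and misses all other balls. Its volume exceeds $4$, so two calls with additive error $1$ distinguish the cases.
\end{proof}

\end{document}
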